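\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{bm}

\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\p}{\bm p}
\newcommand{\x}{\bm x}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
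\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Linear IFS with overlaps and holes]
{Linear iterated function systems\\ with overlaps and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix points $\p_0,\dots,\p_{m-1}$ which affinely span $\BR^d$, and let
$S_\la$ be the attractor of the maps
$$
f_j(\x)=\la\x+(1-\la)\p_j,\quad j=0,\dots,m-1.
$$
Sidorov proved that if $S_\la$ has no holes and there is a proper overlap,
then the points with fewer than $2^{\aleph_0}$ addresses form a set of
Hausdorff dimension less than $d$. We prove this with neither assumption, for
every configuration of points and every $\la$ outside a set of dimension
zero. There is an explicit threshold $\la_c$. Below it $\dim_HS_\la<d$. Above
it, for non-exceptional $\la$, the attractor has positive measure, and we
compute the dimension of the set of addresses of a typical point. The points
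that deviate from this value by a given amount form a set of dimension less
than $d$.

The exceptional parameters cannot be dispensed with. For each $d\ge2$ we
construct a system with $\la>\la_c$ whose attractor has positive measure,
and in which almost every point has $2^{\aleph_0}$ addresses, while the points
with a unique address form a set of dimension $d$.
\end{abstract}

\maketitle

\section{Known results: an overview}\label{sec:overview}

Let $\p_0,\dots,\p_{m-1}$ be distinct points of $\BR^d$ whose convex hull
$\Om$ has dimension $d$. Put $\A=\{0,\dots,m-1\}$ and $\Si=\A^\BN$. For
$\la\in(0,1)$ we consider the iterated function system (IFS)
\begin{equation}\label{eq:ifs}
f_j(\x)=\la\x+(1-\la)\p_j,\quad j\in\A.
\end{equation}
For a word $w=w_1\dots w_n$ we write $f_w=f_{w_1}\dots f_{w_n}$, and
$[w]\subset\Si$ is the corresponding cylinder. The attractor $S_\la$ is the
image of $\Si$ under
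\[
\pi(i_1,i_2,\dots)=\lim_{n\to\infty}f_{i_1\dots i_n}(\mathbf 0)
=(1-\la)\sum_{n=1}^\infty\la^{n-1}\p_{i_n},
\]
and $R_\la(\x)=\pi^{-1}(\x)$ is the set of {\em addresses} of $\x$. Put
\[
U_\la=\{\x\in S_\la:\#R_\la(\x)=1\},\qquad
V_\la=\{\x\in S_\la:\#R_\la(\x)<2^{\aleph_0}\}.
\]
We measure subsets of $\Si$ in the metric which puts two sequences at
distance $\la^n$ if their longest common prefix has length $n$. Lebesgue
measure is denoted by $\L_d$.

For $d=1$, $m=2$ and $\la>1/2$ the set $V_\la$ is null \cite{Sid03}. Sidorov
extended this to all dimensions, and added a dimension estimate:

\begin{thm}\label{thm:sid}\cite{Sid07}
Suppose that $S_\la=\Om$ (there are no holes), and that some $f_k(\Om)$ has a
vertex in the interior of some $f_i(\Om)$. Then $\dim_HV_\la<d$.
\end{thm}

He singled out the case of attractors with holes as the main open problem.
The strongest answer we know of is due to Baker, who also allows the maps to
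have different ratios. For the system \eqref{eq:ifs} it reads as follows.

\begin{thm}\label{thm:baker}\cite{Baker}
\begin{enumerate}
\item If $\L_d(S_\la)>0$ and $m\la^d>1$, then $\L_d(V_\la)=0$.
\item If $f_i(S_\la)\cap f_k(S_\la)$ has nonempty interior for some $i\ne k$,
then $\dim_HV_\la<d$.
\end{enumerate}
\end{thm}

Both dimension estimates rest on porosity, and so they need a ball inside the
overlap. But a self-similar set of positive measure need not contain a ball
\cite{CJPPS,JX}, and balls are hard to find even in simple families. When
$\Om$ is a triangle and $m=3$, the attractor has positive area for all
$\la>1/\sqrt3=0.577\dots$ outside a set of dimension zero \cite{SS}, whereas
the interior points found in \cite{BMS} require $\la\ge0.647\dots$.

The size of $R_\la(\x)$ for {\em almost every} $\x$ has been studied on the
line. See Feng and Sidorov \cite{FS} and Kempton \cite{Kem} for
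$\be$-expansions, and Simon and Xiao \cite{SX} for points typical for the
natural self-similar measure.

Our aim is to determine how far the estimate $\dim_HV_\la<d$ extends. We prove
three theorems.
\begin{itemize}
\item Theorem~\ref{thm:thick} is a criterion for an individual system of
arbitrary similitudes. It contains Theorems~\ref{thm:sid}
and~\ref{thm:baker}(2), and it applies as soon as the attractor carries a
density with some fractional derivative in $L^2$.
\item Theorem~\ref{thm:main} is the main result. For {\em any} points $\p_j$
we have $\dim_HV_\la<d$ for all $\la$ outside a set of dimension zero.
Moreover, when such a $\la$ exceeds an explicit threshold $\la_c$, there is an
explicit $\tau(\la)>0$ with
\[
\dim_H\{\x\in S_\la:|\dim_HR_\la(\x)-\tau(\la)|>\e\}<d\quad\text{for all }\e>0.
\]
\item Theorem~\ref{thm:example} shows that for $d\ge2$ this is false for some
$\la>\la_c$. In particular, the hypotheses of Theorem~\ref{thm:baker}(1) do
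not imply $\dim_HV_\la<d$.
\end{itemize}
For $d=1$ we do not know whether exceptional parameters $\la>\la_c$ exist.

Below, $c$ and $C$ are positive constants which may change from line to line,
$e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y\in\BR$ to the nearest
integer.

\section{Attractors with holes: an analogue of Theorem~\ref{thm:sid}}
\label{sec:thick}

In this section $f_0,\dots,f_{m-1}$ are arbitrary contracting similitudes of
$\BR^d$. We denote the ratio of $f_w$ by $r_w$, put $r_*=\min_jr_j$, and
define $S,U,V$ as above.

Write $|X|$ for the diameter of $X$, and let
$\HH^s_\infty(X)=\inf\{\sum_i|X_i|^s:X\subset\bigcup_iX_i\}$ be its Hausdorff
content. Call $T\subset\BR^d$ {\em thick} if there is $s\in(0,d)$ such that
for every $\e>0$ some ball $B$ satisfies
\begin{equation}\label{eq:thick}
\HH^s_\infty(B\setminus T)<\e|B|^s.
\end{equation}
If $\e\le1$, the sets in a cover witnessing \eqref{eq:thick} are smaller than
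$B$, so \eqref{eq:thick} remains true when $s$ is increased. A set with
nonempty interior is thick. The next lemma takes the place of porosity.

\begin{lemma}\label{lem:spread}
Let $T\subset S$ be thick, and let $f_j(T)\subset T$ for all $j$. Then
$\dim_H(S\setminus T)<d$.
\end{lemma}

\begin{proof}
Put $X=S\setminus T$, and write $l_Q$ for the side of a dyadic cube $Q$. Let
$\M^t$ be the analogue of $\HH^t_\infty$ in which one covers by dyadic cubes
and sums $l_Q^t$. Then $\M^t\le4^d\HH^t_\infty$ for $t\le d$. Fix $B$
satisfying \eqref{eq:thick} with $\e=\frac12(16\sqrt d)^{-d}$.

We claim that there is $c_0\in(0,1)$ such that every dyadic $Q$ with $l_Q\le1$
contains a dyadic $Q'$ with
\begin{equation}\label{eq:subcube}
l_{Q'}\ge c_0l_Q,\qquad \M^t(X\cap Q')\le\tfrac12l_{Q'}^t\quad(s\le t<d).
\end{equation}
If the concentric cube of side $l_Q/2$ misses $S$, take $Q'$ inside it.
Otherwise choose a point of $S$ in that cube, an address of this point, and
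the shortest prefix $w$ of the address with $r_w|S\cup B|<l_Q/4$. Then
$f_w(B)\subset Q$ and $r_w\ge cl_Q$. The ball $f_w(B)$ contains a dyadic cube
$Q'$ with $l_{Q'}\ge|f_w(B)|/(4\sqrt d)$. Since
$X\cap Q'\subset f_w(B\setminus T)$, we get \eqref{eq:subcube} from
\eqref{eq:thick}.

Put $u=l_{Q'}/l_Q$. The set $Q\setminus Q'$ consists of $u^{-d}-1$ cubes of
side $l_{Q'}$, so
\[
\M^t(X\cap Q)\le\left(u^{-d}-\tfrac12\right)u^tl_Q^t
\le\left(c_0^{t-d}-\tfrac12c_0^d\right)l_Q^t.
\]
For $t$ close to $d$ the last bracket is a number $\theta<1$. Let $Q_0$ be a
dyadic cube of side 1. Applying the inequality to each member of a cover of
$X\cap Q_0$ gives $\M^t(X\cap Q_0)\le\theta\M^t(X\cap Q_0)$. Hence
$\M^t(X)=0$, and $\dim_HX\le t$.
\end{proof}

We will obtain thick sets from Sobolev functions. It matters later that these
may be vector-valued. Let $Q_n(\x)$ be the dyadic cube of side $2^{-n}$
containing $\x$, and let $F_n(\x)$ be the average of a function $F$ over
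$Q_n(\x)$.

\begin{lemma}\label{lem:sobolev}
Let $F:\BR^d\to\ell^2$ satisfy
$\int\|\widehat F(\xi)\|^2(1+|\xi|)^{2\ga}\,d\xi<\infty$ for some
$\ga\in(0,1)$. Let $g$ be a coordinate of $F$ which is nonnegative and not
a.e.\ zero. Then the set
\[
\Big\{\x:\ \sup_n\|F_n(\x)\|<\infty,\ \ \liminf_ng_n(\x)>0\Big\}
\]
is thick.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
$\int\|F(\x+\bm h)-F(\x)\|^2d\x\le C|\bm h|^{2\ga}$. Averaging over
$\bm h\in[-2^{-n},2^{-n}]^d$ gives $\int\|F-F_n\|^2\le C2^{-2\ga n}$, and
hence $\int\|F_{n+1}-F_n\|^2\le C2^{-2\ga n}$.

For $n\ge0$, call a dyadic cube of side $2^{-n-1}$ {\em bad} if
$\|F_{n+1}-F_n\|>2^{-\ga n/2}$ on it. There are at most $C2^{(d-\ga)n}$ of
these. So with $s=d-\ga/2$ the sum of $l_Q^s$ over all bad cubes is finite.

Since $g_n\to g$ in $L^2$, there is $c_1>0$ such that for each large $n$ we
have $g_n\ge c_1$ on at least $c_12^{dn}$ cubes of side $2^{-n}$. For one of
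them, say $Q$,
\[
\sum_{Q'\subsetneq Q,\ Q'\text{ bad}}l_{Q'}^s\le C2^{-dn}
=C2^{-\ga n/2}\,l_Q^s.
\]
If $\x\in Q$ lies in none of these $Q'$, then
$\sum_{k\ge n}\|F_{k+1}(\x)-F_k(\x)\|\le C2^{-\ga n/2}$. For large $n$ this is
less than $c_1/2$, so $\x$ belongs to our set. It remains to take for $B$ the
open ball inscribed in $Q$ and let $n\to\infty$.
\end{proof}

\begin{thm}\label{thm:thick}
Assume that $\sum_jr_j^d>1$ and that $S$ is thick. Then $\dim_HV<d$.

The attractor is thick if it has nonempty interior or, more generally, if it
supports a probability measure $\mu$ with
$\int|\widehat\mu(\xi)|^2|\xi|^{2\ga}d\xi<\infty$ for some $\ga>0$.
\end{thm}

\begin{proof}
For the last assertion, assume $\ga<1$ and apply Lemma~\ref{lem:sobolev} to
the density $g$ of $\mu$. A point with $\liminf_ng_n(\x)>0$ lies in $S$.

Now let $T=S\setminus U$. Clearly $f_j(T)\subset T$, and we check that $T$ is
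thick. Given $\e$, take a ball $B$ with
$\HH^s_\infty(B\setminus S)<\e|B|^s$. For $\rho<1$, let $\Lambda_\rho$ consist
of the words $w$ with $r_w\le\rho$ which have no shorter prefix with this
property. Define $s_0>d$ by $\sum_jr_j^{s_0}=1$. Then
$\sum_{w\in\Lambda_\rho}r_w^{s_0}=1$, so $\#\Lambda_\rho\ge\rho^{-s_0}$.

The balls $f_w(B)$, $w\in\Lambda_\rho$, lie in a fixed bounded set and have
diameters at least $r_*\rho|B|$. So for small $\rho$ two of them, $f_v(B)$ and
$f_w(B)$, have centres less than $r_*\rho|B|/4$ apart. They contain a common
ball $B'$ of diameter $r_*\rho|B|/2$. Neither of $v,w$ is a prefix of the
other, so $f_v(S)\cap f_w(S)\subset T$. Therefore
\[
\HH^s_\infty(B'\setminus T)<2\e\rho^s|B|^s=2\e(2/r_*)^s|B'|^s.
\]
Thus $T$ is thick, and $\dim_HU<d$ by Lemma~\ref{lem:spread}.

We finish with the branching argument of \cite{Sid07}. If
$\x\in S\setminus\bigcup_wf_w(U)$, then every prefix of an address of $\x$
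extends to two different addresses of $\x$. So $\x$ has $2^{\aleph_0}$
addresses. Hence $V\subset\bigcup_wf_w(U)$, and $\dim_HV<d$.
\end{proof}

\begin{rmk}
If $f_i(S)\cap f_k(S)$ contains a ball for some $i\neq k$, then $S$ is thick
and $\L_d(S)<\sum_jr_j^d\,\L_d(S)$. So Theorem~\ref{thm:thick} contains
Theorems~\ref{thm:sid} and~\ref{thm:baker}(2).
\end{rmk}

\section{Attractors with holes: generic contraction ratios}\label{sec:generic}

\subsection{General theory: the critical ratio.}
We return to the system \eqref{eq:ifs}. After a translation we may assume
$\p_0=\mathbf 0$. Put $\chi=\log(1/\la)$ and $\De=\{\p_i-\p_j:i,j\in\A\}$, and
fix $R$ with $\Om\subset B(\mathbf0,R)$.

Let $q$ be a probability vector on $\A$ and $W$ a linear subspace of $\BR^d$.
Denote by $H_W(q)$ the Shannon entropy of the coset $\p_j+W$, where $j$ has
law $q$, and put $H(q)=H_{\{\mathbf0\}}(q)$. These are continuous concave
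functions of $q$. Define
\[
D(\la,q)=\min_W\Big(\dim W+\frac{H_W(q)}\chi\Big),\qquad
\la_c=\exp\Big(-\max_q\min_{W\ne\BR^d}\frac{H_W(q)}{d-\dim W}\Big).
\]
Replacing $W$ by the span of $W\cap\De$ does not change $H_W$, so only
finitely many subspaces matter. We have $0<\la_c<1$ and $D(\la,q)\le d$.
Equality $D(\la,q)=d$ holds for some $q$ precisely when $\la\ge\la_c$. For such
$\la$ put
\[
\tau(\la)=\max\{H(q)/\chi-d:\ D(\la,q)=d\}.
\]
If $\la>\la_c$, then some $q$ satisfies $H_W(q)>(d-\dim W)\chi$ for all
$W\neq\BR^d$. Taking $W=\{\mathbf0\}$ shows that $\tau(\la)>0$.

The {\em type} of a word is the vector of frequencies of its letters. There
are at most $(n+1)^m$ types of words of length $n$, and at most $e^{nH(q)}$
such words have type $q$.

\begin{lemma}\label{lem:cover}
The union of the sets $f_w(S_\la)$ over all $w\in\A^n$ of type $q$ can be
covered by $C\la^{-nD(\la,q)}$ balls of radius $\la^n$, where $C$ does not
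depend on $n$ or $q$.
\end{lemma}

\begin{proof}
Let $W$ attain the minimum in $D(\la,q)$. The words of type $q$ give at most
$e^{nH_W(q)}$ sequences of cosets $(\p_{w_i}+W)_{i\le n}$. For each such
sequence, the sets $f_w(S_\la)$ lie within $R\la^n$ of a single translate of
$W$. They are therefore covered by $C\la^{-n\dim W}$ balls of radius $\la^n$.
\end{proof}

For a matching lower bound we use Hochman's theorem. Write
$\dim\mu=\inf\{\dim_HX:\mu(X)>0\}$. This is also the essential infimum of the
lower local dimension of $\mu$.

\begin{thm}\label{thm:hochman}\cite[Theorem~1.5]{Hoc}
Let $\mu$ be the self-similar measure of finitely many distinct contractions
$\x\mapsto\be\x+\bm b_i$ of $\BR^k$, with positive weights of entropy $h$.
Suppose that the $\bm b_i$ lie in no affine hyperplane. Let $Z_{n,K}$ be the
dyadic cube of side $2^{-Kn}$ containing the image of $\mathbf0$ under a
random composition of $n$ of the maps. Then at least one of the following
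holds:
\begin{enumerate}
\item[(a)] $\dim\mu=\min\{k,h/\log(1/\be)\}$;
\item[(b)] $H(Z_{n,K})/(n\log(1/\be))\to\dim\mu$ as $n\to\infty$, for every
large integer $K$;
\item[(c)] there is a subspace $Y'$ with $0<\dim Y'<k$ such that almost all
conditional measures of $\mu$ on translates of $Y'$ have dimension $\dim Y'$.
\end{enumerate}
\end{thm}

In (b) we have combined Hochman's second alternative with the entropy formula
for $\dim\mu$ which precedes his theorem. Since $H(Z_{n,K})\le nh$, both (a)
and (b) imply that for large $K$,
\begin{equation}\label{eq:hoch}
\dim\mu\ge\min\Big\{k,\ \liminf_n\frac{H(Z_{n,K})}{n\log(1/\be)}\Big\}.
\end{equation}

Alternative (c) cannot be excluded for homotheties. We deal with it by passing
to quotients. This requires control of the overlaps in all quotients at once,
although some quotients have exact overlaps for every $\la$. The use of
determinants for this purpose is in the spirit of Rapaport \cite{Rap}.

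\begin{lemma}\label{lem:dioph}
There is a set $E_1\subset(0,1)$ of Hausdorff dimension zero such that each
$\la\notin E_1$ admits a constant $K_1$ with the following property. For all
large $n$ and every subspace $Y$, there is a subspace $W$ with
$\dim W\le\dim Y$ such that if $u,u'\in\A^n$ first differ in the $i$th place,
then
\[
\dist\big(f_u(\mathbf0)-f_{u'}(\mathbf0),Y\big)\le\la^{K_1n}
\quad\Longrightarrow\quad \p_{u_i}-\p_{u'_i}\in W.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P_n$ be the set of vector polynomials of degree less than $n$
with coefficients in $\De$. Call $P_1,\dots,P_k\in\mathcal P_n$
{\em independent} if the vectors $P_1(0),\dots,P_k(0)$ are linearly
independent. Let $E_1$ be the set of $\la$ for which there is no $K$ such that
\begin{equation}\label{eq:wedge}
|P_1(\la)\wedge\dots\wedge P_k(\la)|\ge\la^{Kn}
\end{equation}
for all large $n$ and all independent tuples in $\mathcal P_n$.

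Fix $0<\rho<\rho_1<\rho_2<1$. Since $\De$ is finite, the matrix of an
independent tuple has a $k\times k$ minor $g$ with $|g(0)|\ge c$. Also
$|g(z)|\le C$ for complex $|z|\le\rho_2$. These constants do not depend on $n$
or on the tuple. By Jensen's formula, $g$ has at most $J$ zeros $z_i$ in
$|z|\le\rho_1$, with $J\ge1$ equally uniform. Write
$g=g_1\prod_i(z-z_i)$. Then $|g_1(0)|\ge c$, and $|g_1|\le C$ on
$|z|\le\rho_2$ by the maximum principle. Harnack's inequality for
$\log(C/|g_1|)$ on $|z|<\rho_1$ gives $|g_1|\ge c$ on $|z|\le\rho$.

It follows that, for large $n$, the $\la\in(0,\rho]$ violating
\eqref{eq:wedge} for one tuple lie in $J$ intervals of length
$C\rho^{Kn/J}$. There are at most $d\,m^{2dn}$ tuples. Hence
\[
\dim_H(E_1\cap(0,\rho])\le\frac{2dJ\log m}{K\log(1/\rho)}
\]
for every $K$, and so $\dim_HE_1=0$.

Now let $\la\notin E_1$ and put $K_1=K+2$, with $K$ as in \eqref{eq:wedge}.
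For $u,u'$ as in the statement we have
$f_u(\mathbf0)-f_{u'}(\mathbf0)=(1-\la)\la^{i-1}P(\la)$, where
$P\in\mathcal P_n$ and $P(0)=\p_{u_i}-\p_{u'_i}$. If this difference is within
$\la^{K_1n}$ of $Y$, then $\dist(P(\la),Y)\le C\la^{(K+1)n}$. Let $W$ be the
span of all the vectors $P(0)$ which arise in this way. Suppose that
$\dim W>\dim Y$, and choose $\dim Y+1$ of these polynomials which are
independent. Their values at $\la$ are bounded and lie within
$C\la^{(K+1)n}$ of $Y$. So their exterior product has norm at most
$C\la^{(K+1)n}$, which contradicts \eqref{eq:wedge} for large $n$.
\end{proof}

Following Shmerkin \cite{Shm}, we reserve every $r$th letter for producing
Fourier decay, and get the dimension from the other letters. For $r\ge2$ and a
positive probability vector $q$, let $\mu'_{r,q}$ be the law of
$\pi(i_1,i_2,\dots)$, where $i_n=0$ if $r\mid n$, and the remaining letters
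are independent with law $q$. Let $\mu''_r$ be the law of
$\pi(i_1,i_2,\dots)$, where $i_n=0$ if $r\nmid n$, and the remaining letters
are independent and uniform.

\begin{prop}\label{prop:dim}
If $\la\notin E_1$, then
\[
\dim\mu'_{r,q}\ge D_r:=\min_W\Big(\dim W+\frac{r-1}r\cdot\frac{H_W(q)}\chi\Big).
\]
\end{prop}

\begin{proof}
For a subspace $Y\ne\BR^d$, let $\mu_Y$ be the orthogonal projection of
$\mu'_{r,q}$ to $Y^\perp$. We prove that $\dim Y+\dim\mu_Y\ge D_r$ by downward
induction on $\dim Y$. The case $Y=\{\mathbf0\}$ is the proposition.

The measure $\mu_Y$ is self-similar for the projections of the maps
$f_{u_1\dots u_{r-1}0}$, which have ratio $\be=\la^r$. Since $\De$ spans
$\BR^d$, Theorem~\ref{thm:hochman} applies once coinciding maps are merged.

Suppose that (c) holds, which is impossible if $\dim Y=d-1$. Let
$\mu_Y(X)>0$. Then the sections of $X$ parallel to $Y'$ have dimension
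$\dim Y'$ over a set of positive $\mu_{Y\oplus Y'}$-measure. The slicing
inequality \cite[2.10.25]{Fed} gives
$\dim\mu_Y\ge\dim Y'+\dim\mu_{Y\oplus Y'}$, and we apply the inductive
hypothesis.

Otherwise \eqref{eq:hoch} holds. Let $u$ be the random word formed by the
first $rn$ letters. Then $Z=Z_{n,K}$ is the cube containing the projection of
$f_u(\mathbf0)$, and $|Z|\le\la^{K_1rn}$ if $K$ is large. Take $W$ from
Lemma~\ref{lem:dioph} for words of length $rn$. By that lemma, $Z$ and
$u_1,\dots,u_{i-1}$ determine the coset $\p_{u_i}+W$. Therefore
\[
H(u\mid Z)=\sum_iH(u_i\mid Z,u_1,\dots,u_{i-1})
\le\sum_iH(u_i\mid\p_{u_i}+W)=(r-1)n\big(H(q)-H_W(q)\big).
\]
As $H(u)=(r-1)nH(q)$, we obtain
\[
H(Z)\ge(r-1)nH_W(q)\ge rn\chi\,(D_r-\dim W)\ge rn\chi\,(D_r-\dim Y).
\]
Since $D_r\le d$, the inequality \eqref{eq:hoch} now gives
$\dim\mu_Y\ge D_r-\dim Y$.
\end{proof}

\begin{rmk}
Letting $r\to\infty$ and using Lemma~\ref{lem:cover}, we find that
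$\dim_HS_\la=\max_qD(\la,q)$ for every $\la\notin E_1$.
\end{rmk}

\begin{lemma}\label{lem:decay}
There is a set $E_2\subset(0,1)$ of Hausdorff dimension zero such that for
$\la\notin E_2$ and $r\ge2$ we have
$|\widehat{\mu''_r}(\xi)|\le C(1+|\xi|)^{-\de}$ for some $\de>0$.
\end{lemma}

\begin{proof}
Put $b(y)=|\frac13+\frac23e(y)|$. We use the Erd\H os--Kahane theorem for
biased Bernoulli convolutions \cite[Proposition~2.3]{Shm}: for every
$\be\in(0,1)$ outside a set $E_0$ of dimension zero, $\prod_{k\ge0}b(\be^ky)$
is $O(|y|^{-\de'})$ for some $\de'>0$. Let $E_2$ be the set of $\la$ such that
$\la^r\in E_0$ for some $r\geq2$.

For every $\bm v\in\De$ we have
\[
\Big|\frac1m\sum_je(\langle\xi,\p_j\rangle)\Big|
\le\exp\big(-c\|\langle\xi,\bm v\rangle\|^2\big)
\le b(\langle\xi,\bm v\rangle)^{c'}
\]
with a constant $c'>0$. Hence
$|\widehat{\mu''_r}(\xi)|\le\prod_{k\ge0}b(\la^{rk}y)^{c'}$, where
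$y=(1-\la)\la^{r-1}\langle\xi,\bm v\rangle$. Since $\De$ spans $\BR^d$, we can
choose $\bm v$ so that $|y|\ge c|\xi|$.
\end{proof}

\subsection{General theory: the set of addresses.}
For $\al>0$ put
\[
T_\al=\{\x\in S_\la:\dim_HR_\la(\x)\ge\al\}.
\]
Prefixing the letter $j$ to addresses shows that $f_j(T_\al)\subset T_\al$.

\begin{lemma}\label{lem:fibres}
Let $\nu$ be a probability measure on $\Si$ under which the successive blocks
of length $\ell$ are independent and identically distributed. Suppose that
$\nu[w]\le e^{-h\ell}$ for all $w\in\A^\ell$, and that $\mu=\pi(\nu)$ satisfies
\[
I:=\int|\widehat\mu(\xi)|^2(1+|\xi|)^{2\ga}d\xi<\infty
\]
for some $\ga\in(0,1)$. If $h>(d+\al+2\ga)\chi$, then $T_\al$ is thick.
\end{lemma}

\begin{proof}
Let $w$ range over the words whose length $|w|$ is a multiple of $\ell$,
including the empty word. Let $g_w$ be the density of
$\pi(\nu|_{[w]})=\nu[w]\,f_w(\mu)$, and put $F=(\la^{-\al|w|/2}g_w)_w$.
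Changing variables, and using $\sum_{|w|=k\ell}\nu[w]^2\le e^{-hk\ell}$, we get
\[
\int\|\widehat F(\xi)\|^2(1+|\xi|)^{2\ga}d\xi
\le I\sum_w\nu[w]^2\la^{-(\al+d+2\ga)|w|}<\infty.
\]
Apply Lemma~\ref{lem:sobolev} with $g$ the density of $\mu$, and let $\x$
belong to the resulting thick set. Let $\omega_n$ be $2^{dn}$ times the
restriction of $\nu$ to $\pi^{-1}(Q_n(\x))$. Then
\[
\omega_n(\Si)=g_n(\x),\qquad
\sum_w\la^{-\al|w|}\omega_n[w]^2=\|F_n(\x)\|^2.
\]
So a subsequence of $(\omega_n)$ converges weakly to a nonzero measure
$\omega$, which is supported on $R_\la(\x)$. Cylinders are open and closed, so
Fatou's lemma gives $\sum_w\la^{-\al|w|}\omega[w]^2<\infty$. The $\al$-energy
of $\omega$ is at most $\la^{-\al\ell}$ times this sum. Hence $\x\in T_\al$.
\end{proof}

\begin{thm}\label{thm:main}
For any $\p_0,\dots,\p_{m-1}$ there is a set $E\subset(0,1)$ of Hausdorff
dimension zero such that:
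\begin{enumerate}
\item if $\la<\la_c$, then $\dim_HS_\la<d$;
\item if $\la\in(\la_c,1)\setminus E$, then $\L_d(S_\la)>0$ and, for every
$\e>0$,
\[
\dim_H\{\x\in S_\la:|\dim_HR_\la(\x)-\tau(\la)|>\e\}<d.
\]
In particular, $\dim_HR_\la(\x)=\tau(\la)>0$ for $\L_d$-a.e.\ $\x\in S_\la$.
\end{enumerate}
Consequently, $\dim_HV_\la<d$ for all $\la\notin E\cup\{\la_c\}$.
\end{thm}

\begin{proof}
(1) If $\la<\la_c$, then $\max_qD(\la,q)<d$. Sum the estimate of
Lemma~\ref{lem:cover} over all types.

\medskip\noindent(2) Put $E=E_1\cup E_2$, and write $\tau=\tau(\la)$.

{\em Upper bound.} By compactness, there is $\e'\in(0,\e/2)$, $\e'<d$, such
that $D(\la,q)>d-\e'$ implies $H(q)\le(d+\tau+\e/2)\chi$. Split $\A^n$ into
two classes according to whether the type $q$ satisfies $D(\la,q)\le d-\e'$ or
not. By Lemma~\ref{lem:cover}, the sets $f_w(S_\la)$ of the first class are
covered by $C(n+1)^m\la^{-n(d-\e')}$ balls of radius $\la^n$.

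The second class has at most $(n+1)^m\la^{-n(d+\tau+\e/2)}$ words. Each
$f_w(S_\la)$ meets boundedly many cubes of the $\la^n$-mesh. So at most
$C(n+1)^m\la^{-n(d-\e/2)}$ mesh cubes meet more than $\la^{-n(\tau+\e)}$ sets
of the second class.

The points which lie in one of these balls or cubes for infinitely many $n$
form a set of dimension at most $d-\e'$. For any other $\x$ and all large $n$,
the set $R_\la(\x)$ meets at most $\la^{-n(\tau+\e)}$ cylinders of length $n$.
Hence $\dim_HR_\la(\x)\le\tau+\e$.

{\em Lower bound.} Fix $\al\in(0,\tau)$. We will construct a measure $\nu$ as
in Lemma~\ref{lem:fibres}. Then $\L_d(S_\la)>0$, because $\pi(\nu)$ has a
density, and $\dim_H(S_\la\setminus T_\al)<d$ by Lemma~\ref{lem:spread}.

Take a vector attaining $\tau$, and mix it with a small multiple of a positive
vector for which $H_W>(d-\dim W)\chi$ for all $W\ne\BR^d$. By concavity we
obtain a positive $q$ satisfying these strict inequalities, and also
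$H(q)>(d+\al)\chi$. Choose $r$ so large that
\[
\tfrac{r-1}rH_W(q)\ge(d-\dim W)\chi\ \text{ for all }W,\qquad
\tfrac{r-1}rH(q)>(d+\al)\chi.
\]
By Proposition~\ref{prop:dim}, $\mu'=\mu'_{r,q}$ has dimension $d$. Take
$\de\in(0,1/2)$ from Lemma~\ref{lem:decay}, and then $\ga\in(0,\de/2)$ and $h$
such that
\[
(d+\al+2\ga)\chi<h<\tfrac{r-1}rH(q).
\]

Let $\ell$ be a multiple of $r$. Consider the words $u\in\A^\ell$ which have
the letter 0 at all multiples of $r$, and give them the weights
$q_u=\prod_{r\nmid i}q_{u_i}$. Call $u$ {\em good} if
\[
q_u\le\tfrac12e^{-h\ell}\quad\text{and}\quad
\mu'\big(B(f_u(\mathbf0),5R\la^\ell)\big)\le\tfrac12\la^{(d-\de/2)\ell}.
\]
The total weight of the good words tends to 1 as $\ell\to\infty$. For the
first condition this is the law of large numbers. For the second it follows
from $\dim\mu'=d$, because the ball lies in $B(\x,6R\la^\ell)$ whenever
$\x\in f_u(S_\la)$. Fix $\ell$ for which this weight is at least $1/2$. Let
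$\tilde q_u\le2q_u$ be the normalised weights of the good words, and let
$\tilde\mu=\sum_u\tilde q_uf_u(\tilde\mu)$ be their self-similar measure.

Let $B$ be a ball of radius at most $R\la^\ell$. Suppose that $u_0$ is good
and $f_{u_0}(S_\la)$ meets $B$. Then every $f_u(S_\la)$ which meets $B$ lies in
$B(f_{u_0}(\mathbf0),5R\la^\ell)$. So the good words $u$ for which
$f_u(S_\la)$ meets $B$ have total $\tilde q$-weight at most
$\la^{(d-\de/2)\ell}$. By self-similarity and induction on $k$,
\[
\tilde\mu\big(B(\x,R\la^{k\ell})\big)\le\la^{(d-\de/2)k\ell}
\quad\text{for all }\x\text{ and }k.
\]
Thus $\tilde\mu$ has finite $(d-\de)$-energy, that is,
$\int|\widehat{\tilde\mu}(\xi)|^2|\xi|^{-\de}d\xi<\infty$
\cite[Lemma~12.12]{Mat}.

Define $\nu$ by concatenating independent good words with law $\tilde q$, and
then replacing the letters at the multiples of $r$ by independent uniform
letters. Then $\nu[w]\le e^{-h\ell}$ for $w\in\A^\ell$, and
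$\mu=\pi(\nu)=\tilde\mu*\mu''_r$. By Lemma~\ref{lem:decay},
\[
|\widehat\mu(\xi)|^2(1+|\xi|)^{2\ga}
\le C|\widehat{\tilde\mu}(\xi)|^2(1+|\xi|)^{-\de},
\]
which is integrable. So Lemma~\ref{lem:fibres} applies, and (2) is proved.

Finally, a compact set of positive dimension has cardinality $2^{\aleph_0}$.
Hence $V_\la\subset S_\la\setminus T_\al$, which gives the last assertion.
\end{proof}

\subsection{Application: deleted digits and the triangle.}
Let $a_1<\dots<a_m$ be real digits, $m\ge2$, and consider the expansions
\begin{equation}\label{eq:digits}
x=\sum_{n\ge1}\e_n\la^n,\qquad\e_n\in\{a_1,\dots,a_m\}.
\end{equation}
In \cite{Sid07} these are treated under Pedicini's condition, which ensures
that the numbers \eqref{eq:digits} fill an interval. No such condition is
needed here.

\begin{cor}
For all $\la\in(1/m,1)$ outside a set of Hausdorff dimension zero, the numbers
of the form \eqref{eq:digits} form a set of positive length. Those with fewer
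than $2^{\aleph_0}$ expansions form a set of dimension less than $1$. For
almost every one of them, the set of expansions has dimension
$\log m/\log(1/\la)-1$.
\end{cor}

\begin{proof}
Up to scaling, this is \eqref{eq:ifs} with $d=1$ and the digits as the points
$\p_j$. The only proper subspace is $\{0\}$, so $\la_c=1/m$ and
$\tau(\la)=\log m/\chi-1$.
\end{proof}

\begin{example}
Let $\p_0,\p_1,\p_2$ be the vertices of a triangle, and let $q$ be uniform.
For every line $W$ we have $H_W(q)\ge\log3-\frac23\log2>\frac12\log3$. Hence
$\la_c=1/\sqrt3$ and $\tau(\la)=\log3/\chi-2$. So $\dim_HV_\la<2$ for all
$\la\in(1/\sqrt3,1)$ outside a set of dimension zero. Theorem~\ref{thm:sid}
covers only $\la\ge2/3$.
\end{example}

\section{Main example: a Liouville carpet}\label{sec:example}

Let $d\ge2$, $\la=1/4$ and $t\in[1/2,1]$. We use the maps
$\x\mapsto(\x+\bm v)/4$, where $\bm v=(j,\bm a+t\bm c)\in\BR\times\BR^{d-1}$
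runs over the following digits:
\[
\begin{array}{lll}
j\in\{0,1,3\},\quad&\bm a\in\{0,1,2,3\}^{d-1},\quad&\bm c\in\{0,1,2\}^{d-1};\\
j=2,&\bm a=\mathbf0,&\bm c=\mathbf0;\\
j=4,&\bm a=\mathbf0,&\bm c=(3,\dots,3).
\end{array}
\]
For irrational $t$ the digits are distinct, and this is the system
\eqref{eq:ifs} with the points $\bm v/3$. Denote its attractor by $S(t)$ and
its set of uniquely addressed points by $U(t)$. We call $(2,\mathbf0)$ the
{\em thin} digit. The digit with $j=4$ serves only to make $\la_c<1/4$.

The arrangement in rich and poor columns comes from Cs\"ornyei, Jordan,
Pollicott, Preiss and Solomyak \cite{CJPPS}, who used it with a typical
parameter to get positive area and empty interior. We need $t$ to be a
Liouville number. Then short runs of the thin digit, at the right places, rule
out all competing addresses.

\begin{lemma}\label{lem:unique}
Suppose that for each $k\ge1$ there are integers $u_k$ and $v_k\ge k$ with
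\begin{equation}\label{eq:liouville}
0<v_kt-u_k<v_k^{1-k},
\end{equation}
and that $\L_d(S(t))>0$. Then $\dim_HU(t)=d$.
\end{lemma}

\begin{proof}
Note that $t$ is irrational. For large $k$ put $\theta_k=v_kt-u_k$. Define
$N_k$ by $1/8<4^{N_k}\theta_k\le1/2$, and let $L_k$ be the least integer with
$4^{L_k}\ge v_k^2$. Then $L_k/N_k\to0$. Let $G$ be the set of sequences which,
for infinitely many $k$, have the thin digit at all places
$N_k<n\le N_k+L_k+1$.

We first show that $\pi(G)\subset U(t)$. Let $(j_n,\bm a_n,\bm c_n)\in G$, and
let $(j'_n,\bm a'_n,\bm c'_n)$ be an address of the same point. Fix one of the
infinitely many $k$, with $k>4$, and drop it from the notation. Comparing
first coordinates gives
\[
I_n:=\sum_{i\le n}(j_i-j'_i)4^{n-i}
=\sum_{i>n}j'_i4^{n-i}-\sum_{i>n}j_i4^{n-i}.
\]
The first sum on the right lies in $[0,4/3]$. If $N\le n\le N+L$, then
$j_{n+1}=2$, so the second lies in $[1/2,5/6]$. Hence the integer $I_n$
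vanishes for these $n$. Since $j_n-j'_n=I_n-4I_{n-1}$, both addresses have the
thin digit at all places $N<n\le N+L$.

Now fix one of the other $d-1$ coordinates, and consider the integers
\[
X=\sum_{i\le N}(a_i-a'_i)4^{N-i},\qquad Y=\sum_{i\le N}(c_i-c'_i)4^{N-i}.
\]
All digits have this coordinate in $[0,5]$, so $|X+tY|\le2\cdot4^{-L}$.
Multiplying by $v$, we get
\[
|vX+uY+\theta Y|\le2/v<1/2.
\]
But $|Y|<4^N$, so $|\theta Y|<1/2$. The integer $vX+uY$ therefore vanishes,
and $\theta|Y|\le2/v$. This gives $4^{-N}|Y|\le16/v$. Letting $k\to\infty$, we
find that $4^{-N}Y\to0$, and hence also $4^{-N}X\to0$. Thus
\[
\sum_ic_i4^{-i}=\sum_ic'_i4^{-i},\qquad\sum_ia_i4^{-i}=\sum_ia'_i4^{-i}.
\]
All four sequences are base 4 expansions with infinitely many zeros. So
$\bm a_n=\bm a'_n$ and $\bm c_n=\bm c'_n$ for all $n$. In particular, $j_n=4$
if and only if $j'_n=4$. Replace these 4s by 0s. We are left with two base 4
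expansions of the same number, both with infinitely many 2s. Hence $j_n=j'_n$
for all $n$, and the address is unique.

It remains to estimate $\dim_H\pi(G)$. Given $\ell$, choose a maximal set $\B$
of words of length $\ell$ for which the sets $f_w(S(t))$ are at mutual
distances at least $4^{-\ell}$. Their $C4^{-\ell}$-neighbourhoods cover
$S(t)$, so $\#\B\ge c4^{d\ell}$, with $c$ independent of $\ell$.

Cut $\BN$ into blocks of length $\ell$. Since $L_k/N_k\to0$, there is a
subsequence of $k$ so sparse that the blocks meeting the intervals
$(N_k,N_k+L_k+1]$ have density zero. Fill these blocks with the thin digit,
and the others with independent uniform words from $\B$. This defines a
probability measure on $G$. Two sequences of this form which differ within the
first $n$ blocks have images at least $4^{-\ell n}$ apart. So the image
measure gives mass at most $(\#\B)^{-n+o(n)}$ to any set of diameter less than
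$4^{-\ell n}$. By the mass distribution principle,
$\dim_H\pi(G)\ge\log\#\B/(\ell\log4)$. Let $\ell\to\infty$.
\end{proof}

We now have to find $t$ satisfying both hypotheses. Liouville numbers have
dimension zero, so a dimension bound on the bad parameters would not suffice.
We will show instead that the good parameters have density points of infinite
order.

Let $\bm j=(j_n)$ be independent and uniform on $\{0,1,2,3\}$. Given $\bm j$,
let $\mu_{\bm j,t}$ be the law of $\sum_{n:j_n\ne2}(a_n+tc_n)4^{-n}$, where
the $a_n\in\{0,1,2,3\}$ and $c_n\in\{0,1,2\}$ are independent and uniform. The
section of $S(t)$ over $\sum_nj_n4^{-n}$ contains
$(\operatorname{supp}\mu_{\bm j,t})^{d-1}$. Moreover,
\[
|\widehat\mu_{\bm j,t}(\xi)|^2=\prod_{n:\,j_n\ne2}\phi_t(4^{-n}\xi),\qquad
\phi_t(y)=\Big|\frac14\sum_{a=0}^3e(ay)\Big|^2\,
\Big|\frac13\sum_{c=0}^2e(cty)\Big|^2.
\]
Define continuous functions of $t$ by
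\[
J_N(t)=\BE\min\Big\{1,\int_{4^N}^{4^{N+1}}
\prod_{n\le N,\ j_n\ne2}\phi_t(4^{-n}\xi)\,d\xi\Big\}.
\]
If $\sum_NJ_N(t)<\infty$, then $\mu_{\bm j,t}$ has an $L^2$ density for almost
every $\bm j$. So by Fubini's theorem,
\begin{equation}\label{eq:JN}
\sum_NJ_N(t)<\infty\quad\Longrightarrow\quad\L_d(S(t))>0.
\end{equation}

We again split the product, this time according to whether $5\mid n$. Put
\[
\Psi_{N,t}(\xi)=\prod_{n\le N,\ 5\nmid n,\ j_n\ne2}\phi_t(4^{-n}\xi),\qquad
\Theta_{N,t}(\xi)=\prod_{n\le N,\ 5\mid n}
\Big(\frac14+\frac34\phi_t(4^{-n}\xi)\Big).
\]
The next lemma combines Marstrand's averaging argument with a
submultiplicativity of the kind used in \cite{NPS}.

\begin{lemma}\label{lem:marstrand}
For almost every $t_0\in(1/2,1)$ and every $\eta>0$, there are an open
interval $O\ni t_0$ and constants $c,C$ such that for all $t\in O$ and all
$N$,
\[
\BP\Big(\int_0^{4^{N+1}}\Psi_{N,t}(\xi)\,d\xi>C4^{\eta N}\Big)\le Ce^{-cN}.
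\]
\end{lemma}

\begin{proof}
Given $\bm j$, the function $\Psi_{N,t}$ is the Fourier transform of the law
of $Z_N=X_N+tY_N$, where
\[
(X_N,Y_N)=\sum_{n\le N,\ 5\nmid n,\ j_n\ne2}(a_n-a'_n,\ c_n-c'_n)\,4^{-n}
\]
and the primes denote independent copies. Put
\[
P_N(\bm j,t)=\sup_y\BP\big(|Z_N-y|\le2\cdot4^{-N}\mid\bm j\big).
\]
Since $\Psi_{N,t}\ge0$, Fourier inversion shows that
$\BE(\exp(-\pi16^N(Z_N-y)^2)\mid\bm j)$ is largest at $y=0$. It follows that,
up to absolute constant factors,
\begin{equation}\label{eq:gauss}
P_N\asymp\BE\big(\exp(-\pi16^NZ_N^2)\mid\bm j\big)
=4^{-N}\int\Psi_{N,t}(\xi)\exp(-\pi16^{-N}\xi^2)\,d\xi.
\end{equation}
So it suffices to show that $P_N\le C4^{-(1-\eta)N}$ outside an event of
probability $Ce^{-cN}$.

We have $|Z_{N+M}-Z_N|\le2(4^{-N}-4^{-N-M})$. Hence
$|Z_{N+M}-y|\le2\cdot4^{-N-M}$ implies $|Z_N-y|\le2\cdot4^{-N}$. Conditioning
on the first $N$ terms and writing $\sigma$ for the shift, we get
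\begin{equation}\label{eq:submult}
P_{N+M}(\bm j,t)\le P_N(\bm j,t)\,P_M(\sigma^N\bm j,t)\quad\text{if }5\mid N.
\end{equation}

Next we average in $t$. Considering separately the cases $|Y|\ge|X|/2$ and
$|Y|<|X|/2$, we see that
\[
\int_{1/2}^1\exp\big(-\pi16^N(X+tY)^2\big)dt
\le C\min\Big\{1,\frac{4^{-N}}{\max(|X|,|Y|)}\Big\}.
\]
Let $k_n=\#\{i\le n:5\nmid i,\ j_i\ne2\}$. For $n\le N$ we have
\[
\BP\big(\max(|X_N|,|Y_N|)\le4^{-n}\mid\bm j\big)\le C12^{-k_n}.
\]
Indeed, the unprimed terms with index at most $n$ give a point which is
uniformly distributed on $12^{k_n}$ points of $4^{-n}\mathbb Z^2$. Once the
primed terms are fixed, the event confines this point to a square of side
$C4^{-n}$. By \eqref{eq:gauss},
\[
\int_{1/2}^1P_N(\bm j,t)\,dt\le C4^{-N}\sum_{n\ge0}4^n12^{-k_n}.
\]
The series converges almost surely, because $k_n/n\to3/5$ and $12^3>4^5$. By
Fubini's theorem, for almost every $t_0$ we have
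$\sum_NN^{-2}4^NP_N(\bm j,t_0)<\infty$ almost surely. For such $t_0$, Fatou's
lemma provides a multiple $\ell$ of 5 with
\[
\BE\big(-\log_4P_\ell(\bm j,t_0)\big)>(1-\eta)\ell.
\]

For $t$ in a small interval $O\ni t_0$ we have
$P_\ell(\bm j,t)\le P_\ell(\bm j,t_0)$ for all $\bm j$. This is because
$Z_\ell$ has finitely many outcomes, and a set of outcomes which does not fit
into a closed interval of length $4\cdot4^{-\ell}$ at $t_0$ does not do so at
nearby $t$. Now \eqref{eq:submult} gives
\[
-\log_4P_N(\bm j,t)\ge\sum_{0\le i<\lfloor N/\ell\rfloor}
-\log_4P_\ell(\sigma^{i\ell}\bm j,t_0).
\]
The summands are bounded, independent and identically distributed. Hoeffding's
inequality completes the proof.
\end{proof}

The other factor is handled by the Erd\H os--Kahane argument.

\begin{lemma}\label{lem:EK}
For every $\e>0$ there is $\de>0$ such that, for large $N$, the set
\[
\Big\{t\in[1/2,1]:\ \sup_{4^N\le\xi\le4^{N+1}}\Theta_{N,t}(\xi)>4^{-\de N}\Big\}
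\]
can be covered by $4^{\e N}$ intervals of length $4^{-N}$.
\end{lemma}

\begin{proof}
Put $b=4^5$ and $M=\lfloor N/5\rfloor$. Suppose that
$\Theta_{N,t}(\xi)>4^{-\de N}$ for some $\xi\in[4^N,4^{N+1}]$. The factors of
$\Theta_{N,t}(\xi)$ are evaluated at $\xi_i=b^{i-M}\xi$, $0\le i<M$, and
$\xi_0\in[1,b]$. If $\max(\|\xi_i\|,\|t\xi_i\|)\ge1/(4b)$, then the
corresponding factor is at most an absolute constant less than 1. So this
happens for at most $C\de N$ indices $i$.

Let $K_i$ and $K'_i$ be the integers nearest to $\xi_i$ and $t\xi_i$. Given
$(K_i,K'_i)$, there are at most $(b+2)^2$ possibilities for
$(K_{i+1},K'_{i+1})$. If neither $i$ nor $i+1$ is one of the indices above,
then $(K_{i+1},K'_{i+1})=b\,(K_i,K'_i)$. So the number of possible pairs
$(K_{M-1},K'_{M-1})$ is at most
\[
C\sum_{k\le2C\de N}\binom Mk(b+2)^{2k},
\]
which is less than $4^{\e N/2}$ for small $\de$ and large $N$. Finally,
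$\xi_{M-1}\ge4^N/b$, so $|t-K'_{M-1}/K_{M-1}|\le C4^{-N}$.
\end{proof}

\begin{lemma}\label{lem:exists}
There is $t\in[1/2,1]$ satisfying the hypotheses of Lemma~\ref{lem:unique}.
\end{lemma}

\begin{proof}
Consider the closed sets $B_N=\{t\in[1/2,1]:J_N(t)\ge N^{-2}\}$. Fix
$\e\in(0,1/2)$, and take $\de$ from Lemma~\ref{lem:EK}. Let $O$ be an interval
given by Lemma~\ref{lem:marstrand} with $\eta=\de/2$. Countably many such
intervals cover almost all of $[1/2,1]$.

Suppose that $t\in O$ is outside the set in Lemma~\ref{lem:EK}. Averaging the
integrand of $J_N$ over the $j_n$ with $5\mid n$ gives
$\Psi_{N,t}\Theta_{N,t}$. The event in Lemma~\ref{lem:marstrand} depends only
on the other $j_n$. Hence
\[
J_N(t)\le Ce^{-cN}+C4^{-\de N/2}<N^{-2}
\]
for large $N$. So $B_N\cap O$ is covered by $4^{\e N}$ intervals of length
$4^{-N}$. In particular, $\L_1(B_N\cap O)\le4^{-N/2}$, and the
$4^{-2\e N}$-neighbourhood of $B_N\cap O$ has measure at most
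$3\cdot4^{-\e N}$.

Apply the Borel--Cantelli lemma for each $\e=1/3,1/4,\dots$. We obtain a set
$T\subset(1/2,1)$ of full measure with the following property. For each
$t\in T$ and each such $\e$, there are an open interval $O\ni t$ and $N_1$
with
\begin{equation}\label{eq:far}
\dist(t,B_N)\ge4^{-2\e N},\qquad\L_1(B_N\cap O)\le4^{-N/2}\qquad(N\ge N_1).
\end{equation}
Consequently, $F=T\setminus\bigcup_{N\ge N_0}B_N$ has positive measure for
some $N_0$.

Let $t\in F$, and let $\rho$ be small. The interval $(t-\rho,t+\rho)$ lies in
$O$. It misses the finitely many closed sets $B_N$ with $N_0\le N<N_1$. By
\eqref{eq:far} it also misses $B_N$ for $N_1\le N\le\log_4(1/\rho)/(2\e)$.
Summing the measures of the remaining sets $B_N\cap O$, we get
$\L_1((t-\rho,t+\rho)\setminus F)\le C\rho^{1/(4\e)}$. Since $\e$ is
arbitrary,
\begin{equation}\label{eq:density}
\L_1\big((t-\rho,t+\rho)\setminus F\big)=o(\rho^k)\quad\text{as }\rho\to0,
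\quad\text{for all }t\in F\text{ and }k\ge1.
\end{equation}

Let $\overline F$ be the closure of $F$. By continuity, $J_N\le N^{-2}$ on
$\overline F$ for $N\ge N_0$. So \eqref{eq:JN} gives $\L_d(S(t))>0$ for every
$t\in\overline F$. Consider the open sets
\[
\mathcal O_k=\bigcup_{v\ge k}\ \bigcup_{u\in\mathbb Z}
\Big(\frac uv,\ \frac uv+v^{-k}\Big).
\]
Given $t\in F$ and a large $v$, one of the intervals with this $v$ lies in
$(t-2/v,t+2/v)$. It has length $v^{-k}$, so it meets $F$ by
\eqref{eq:density}. Thus $\mathcal O_k\cap\overline F$ is dense in
$\overline F$. By Baire's theorem some $t\in\overline F$ belongs to every
$\mathcal O_k$, and this is \eqref{eq:liouville}.
\end{proof}

\begin{thm}\label{thm:example}
For every $d\ge2$ there are points $\p_0,\dots,\p_{m-1}\in\BR^d$ such that,
for $\la=1/4$:
\begin{enumerate}
\item $\la>\la_c$, and in particular $m\la^d>1$;
\item $\L_d(S_\la)>0$, and almost every point of $S_\la$ has $2^{\aleph_0}$
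addresses;
\item $\dim_HU_\la=\dim_HV_\la=d$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $t$ from Lemma~\ref{lem:exists}. Then (3) is Lemma~\ref{lem:unique}, and
(2) follows from (1) and Theorem~\ref{thm:baker}(1).

To prove (1), let $q$ give mass $1/4$ to each of the columns $j=0,1,3$, spread
uniformly, and mass $1/8$ to each of the two remaining digits. Let $W\ne\BR^d$
be a subspace, and put $W_0=W\cap(\{0\}\times\BR^{d-1})$ and
$k=d-1-\dim W_0$. We can choose $k$ coordinate axes which span a complement of
$W_0$ in $\{0\}\times\BR^{d-1}$. Within one of the three large columns, the
coset of a digit modulo $W$ and its other coordinates determine these $k$
coordinates. The last $d-1$ coordinates are independent there, and each is
uniform on 12 values. So the entropy of the coset, conditioned on $j$, is at
least $\frac34k\log12$. Note that $\frac34\log12>\log4$.

If $W\ne W_0$, then $k=d-\dim W\ge1$, and so $H_W(q)>(d-\dim W)\log4$. If
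$W=W_0$, then the coset determines $j$, whose entropy exceeds $\log4$. So
again $H_W(q)>(k+1)\log4=(d-\dim W)\log4$. Hence $\la_c<1/4$.
\end{proof}

\begin{rmk}
Thus the set $E$ in Theorem~\ref{thm:main} cannot be taken empty, and
thickness in Theorem~\ref{thm:thick} cannot be weakened to positive measure.
It also follows from Theorem~\ref{thm:thick} that this attractor has empty
interior and carries no density with a fractional derivative in $L^2$.
\end{rmk}

\begin{rmk}
The construction needs a second coordinate, and one case remains open. If
$d=1$, $m\la>1$ and $\L_1(S_\la)>0$, must $\dim_HV_\la<1$ hold for {\em every}
such $\la$? By Theorem~\ref{thm:thick}, a counterexample would be a
self-similar subset of the line with positive length and empty interior. Jiang
and Xi \cite{JX} have constructed such sets using two different ratios, but we
know of none of the form \eqref{eq:ifs}.
\end{rmk}

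\end{document}
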